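\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ps}{\mathsf{p}}

\title{Ballot Permutations and Odd Cycles in Tournaments and Multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spiro conjectured that the number of descents on ballot permutations has the same distribution as a statistic $M$ on permutations of odd order. This was proved by Wang and Zhao, and then by Lin, Wang, and Zhao through a bijection that also preserves peaks.

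We show that these results do not depend on the letters being linearly ordered: they hold when ascents and descents are defined by an arbitrary tournament, and we give a bijection in this generality. In particular, all tournaments on $n$ vertices have the same number of ballot orderings. The case of no descents is the Grinberg--Stanley formula for Hamiltonian paths, which implies R\'edei's theorem. We also extend the equidistribution to multisets, give an explicit generating function for ballot words, and prove that the inverse of a random ballot permutation has the same peak set distribution as a random permutation of odd order.
\end{abstract}
\maketitle

\section{Introduction}
Fix a finite alphabet $V$ and a map $q:V\times V\to\{+1,0,-1\}$, which we call a \emph{step function}. The steps of a word $w=w_1\cdots w_n$ are the pairs $(w_i,w_{i+1})$. A step is an \emph{ascent}, a \emph{level step}, or a \emph{descent} according as $q$ takes the value $+1$, $0$, or $-1$ on it. The \emph{height} of $w$ is $h(w)=\asc(w)-\des(w)$, its number of ascents minus its number of descents, and $w$ is \emph{ballot} if no prefix of $w$ has negative height. The \emph{usual order} is the step function $q(a,b)=\sgn(b-a)$ on a set of integers. For example, in the usual order $2413$ is ballot and $2431$ is not.

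The \emph{necklace} $\bar w=(w_1,\ldots,w_n)$ of a non-empty word is its class under rotation. It has $n$ steps, namely those of $w$ and the closing step $(w_n,w_1)$. Writing $\asc'(c)$ and $\des'(c)$ for the numbers of ascents and descents of a necklace $c$, we set
\[h(c)=\asc'(c)-\des'(c),\qquad M(c)=\min(\asc'(c),\des'(c)).\]
The cycles of a permutation $\sigma$ are necklaces, and $M(\sigma)$ is the sum of their $M$ values. For example, $M((2,6,5,4,3)(1))=1$ in the usual order. Let $P(n)$ be the set of permutations of odd order in $S_n$, that is, those with only odd cycles, and let $p(n)=|P(n)|$.

Bernardi, Duplantier, and Nadeau \cite{BDN} proved that in the usual order there are $p(n)$ ballot permutations of size $n$. Spiro \cite{Spiro} introduced $M$ and conjectured that the ballot permutations with $d$ descents are equinumerous with the $\sigma\in P(n)$ having $M(\sigma)=d$. His main theorems establish this for $d\le 3$ and for $d=\lfloor (n-1)/2\rfloor$. Wang and Zhao \cite{WangZhao} proved the full conjecture with generating functions. A refinement proposed by Wang and Zhang \cite{WangZhang}, which records the neighbors of the letter $n$, was proved by Zhao, Sun, and Zhao \cite{ZSZ}. The strongest result we know of is the following, which contains all of these equidistributions. Here a \emph{peak} of a word or cycle is a letter that is entered by an ascent and left by a descent.

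\begin{thm}[Lin, Wang, and Zhao \cite{LWZ}]\label{T-LWZ}
In the usual order, there is a bijection from the ballot permutations of size $n$ to $P(n)$ which takes $\des$ to $M$, and which preserves the set of peaks together with the unordered pair of neighbors of each peak.
\end{thm}

Our main result removes the linear order from this theorem. A tournament $T$ has exactly one of the arcs $a\to b$ and $b\to a$ for each pair of distinct vertices. It defines a step function $q_T$, where $q_T(a,b)$ is $+1$ if $a\to b$, is $-1$ if $b\to a$, and is $0$ if $a=b$. The usual order is the case of a transitive tournament. For $T$ on $[n]=\{1,\ldots,n\}$, let $B_T$ be the set of permutations that are ballot for $q_T$. Let $b_T(d)$ count those with $d$ descents, and let $p_T(d)$ count the $\sigma\in P(n)$ with $M(\sigma)=d$ for $q_T$.

A \emph{block} is a non-empty ballot word of height $0$ in which no level step occurs at height $0$. We will see in Lemma~\ref{L-Blocks} that a ballot permutation splits uniquely into blocks joined by ascents. Likewise an odd cycle of length at least $3$ splits uniquely into blocks joined only by ascents or only by descents, and a fixed point is a block by itself. For example, in the usual order the blocks of $236145$ are $2,\ 361,\ 4,\ 5$, and those of $(2,6,5,4,3)$ are $265,\ 4,\ 3$.

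\begin{thm}\label{T-Main}
For every tournament $T$ on $[n]$ there is an explicit bijection $\Phi_T:B_T\to P(n)$ such that $\pi$ and $\Phi_T(\pi)$ have the same blocks, up to reversing individual blocks. This bijection takes $\des$ to $M$ and preserves the set of peaks together with the unordered pair of neighbors of each peak. In particular,
\[b_T(d)=p_T(d)\qquad\text{for all }d.\]
\end{thm}

The individual numbers $b_T(d)$ do depend on $T$. When $n=5$ they are $1,22,22$ for the transitive tournament and $15,20,10$ for the regular one. Their sum, however, does not. In the next statement an odd cycle of the complete graph $K_n$ is an undirected cycle of odd length at least $3$. Its two orientations have the same value of $M$.

\begin{cor}\label{C-Main}
Every tournament $T$ on $[n]$ has exactly $p(n)$ ballot permutations. Moreover,
\[b_T(d)=\sum_{\mathcal C}2^{|\mathcal C|},\]
where $\mathcal C$ ranges over all sets of vertex-disjoint odd cycles of $K_n$ whose $M$ values add up to $d$.
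\end{cor}

The number $b_T(0)$ counts the Hamiltonian paths of $T$, and the cycles with $M=0$ are the directed cycles of $T$. Thus the case $d=0$, which is trivial for the usual order, is the formula that Grinberg and Stanley obtain from \cite[Theorem 1.39]{GS}. It implies R\'edei's theorem \cite{Redei} that $b_T(0)$ is odd. Theorem~\ref{T-Main} is therefore a common generalization of this formula and of Theorem~\ref{T-LWZ}.

The reduction to blocks is due to Lin, Wang, and Zhao, whose bijection also keeps blocks intact up to reversal. Their rule for rearranging the blocks relies on the linear order. The new ingredient here is Proposition~\ref{P-Stacks}, a rule that needs no transitivity.

We next allow letters to repeat. The problem of enumerating ballot permutations of a multiset was raised by Lin, Wang, and Zhao; see \cite[Problem 5.3]{Sun}. One has to decide how to treat two equal adjacent letters, and we consider two conventions. In the first they form a level step, as they do for $q_T$. A necklace is \emph{primitive} if it is not a proper power of a shorter one. It is \emph{anchored} if it has a ballot representative whose closing step is level. For $q_T$ this means a ballot representative with equal first and last letters. A necklace is \emph{admissible} if it is anchored, or if its height is odd and its reversal is not anchored.

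\begin{thm}\label{T-Multi}
Let $T$ be a tournament and let $\mathcal M$ be a finite multiset of its vertices. For the step function $q_T$, the following are equinumerous for every $d$.
\begin{itemize}
\item The ballot arrangements of $\mathcal M$ with $d$ descents.
\item The multisets of primitive admissible necklaces which together use exactly the letters of $\mathcal M$, whose $M$ values add up to $d$, and in which no necklace of negative height is repeated.
\end{itemize}
\end{thm}

A necklace with distinct letters is admissible exactly when its length is odd. So when $\mathcal M$ is a set, this is again the identity $b_T(d)=p_T(d)$.

In the second convention, which is the one in the definition of ascents in \cite{Spiro}, equal letters form an ascent. We call this the \emph{weak order}: $q(a,b)=+1$ if $a\le b$, and $q(a,b)=-1$ otherwise. Here there is an explicit formula. For a vector $\m=(m_1,\ldots,m_r)$ of non-negative integers with sum $|\m|$, put
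\[\gamma(\m,d)=\sum_{j=1}^d\frac{(-1)^{d-j}}{j}\binom{|\m|}{d-j}\prod_{i=1}^r\binom{m_i+j-1}{m_i}.\]

\begin{thm}\label{T-Weak}
For the weak order, the number of ballot arrangements of $\{1^{m_1},\ldots,r^{m_r}\}$ with $d$ descents is the coefficient of $t^dx_1^{m_1}\cdots x_r^{m_r}$ in
\[\prod_{i=1}^r\frac1{1-x_i}\cdot\exp\Bigg(\sum_{\mathbf k}\ \sum_{1\le e<|\mathbf k|/2}\Big(\gamma(\mathbf k,e)-(-1)^{|\mathbf k|}\gamma(\mathbf k,|\mathbf k|-e)\Big)t^e x_1^{k_1}\cdots x_r^{k_r}\Bigg),\]
where $\mathbf k$ ranges over the vectors of non-negative integers with at least two non-zero entries.
\end{thm}

For vectors with entries $0$ and $1$ the numbers $\gamma(\mathbf k,e)$ are Eulerian numbers, and the squarefree terms of this series give the generating function of \cite{WangZhao}.

Finally, our formulas for words yield a refinement of a different kind for ordinary permutations. Let $\Pk(\pi)=\{i:\pi_{i-1}<\pi_i>\pi_{i+1}\}$ be the set of \emph{positions} of the peaks of $\pi$ in one-line notation.

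\begin{thm}\label{T-Peak}
In the usual order, for all $n$ and all sets $S$,
\[\#\{\pi\in S_n\text{ ballot}:\Pk(\pi^{-1})=S\}=\#\{\sigma\in P(n):\Pk(\sigma)=S\}=\frac{p(n)}{n!}\,\#\{\pi\in S_n:\Pk(\pi)=S\}.\]
\end{thm}

The second equality follows from standard methods for counting by peaks and cycle type \cite{DFH,GZ}. Our contribution is the statement about ballot permutations.

The following notation is used throughout. The length of a word or necklace $w$ is $|w|$, its reversal is $w^r$, and $x^w=x_{w_1}\cdots x_{w_n}$. The empty word counts as ballot. When a word or necklace is cut into pieces, the steps that are cut are called \emph{junctions}.

\section{Proof of Theorem~\ref{T-Main}}
We begin with the decomposition into blocks, which we prove for all step functions so that it can be reused in Section~\ref{S-Words}. It is a form of the cycle lemma \cite{DM}, and for the usual order it is essentially in \cite{LWZ}.

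A \emph{cutting} of a necklace of length $n$ is a non-empty subset of its $n$ steps, the junctions, such that the pieces between consecutive junctions are blocks. A cutting is \emph{rising} if no junction is a descent, and \emph{falling} if every junction is a descent. We also define $q^*(a,b)=-q(b,a)$, and note that $q_T^*=q_T$.

\begin{lem}\label{L-Blocks}
Let $q$ be any step function, $w$ a non-empty word, and $c$ a necklace.
\begin{enumerate}
\item[(a)] The word $w$ is ballot if and only if it is a concatenation of blocks in which no junction is a descent. This factorization is unique, and $\des(w)$ is the total number of descents of its blocks.
\item[(b)] The necklace $c$ has at most one rising cutting. It has one if and only if $h(c)>0$ or $c$ is anchored. It has one whose junctions are all ascents if and only if $h(c)>0$ and $c$ is not anchored.
\item[(c)] A word $u$ is a block for $q$ if and only if $u^r$ is a block for $q^*$. The necklace $c$ has at most one falling cutting. It has one if and only if $h(c)<0$ and $c^r$ is not anchored for $q^*$.
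\item[(d)] For a rising or falling cutting of $c$, the total number of descents of the blocks is $M(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A concatenation of this kind is ballot, and all of its descents lie inside blocks. Now let $w$ be ballot and put $H(i)=h(w_1\cdots w_i)$. Call the step from position $i$ to position $i+1$ \emph{exposed} if it is not a descent and $H(j)\ge H(i+1)$ for all $j>i$.

In any factorization of the stated kind, every junction is exposed. Suppose that step $i$ is exposed and lies inside a block whose first and last letters are at height $g$. Then $g\le H(i)\le H(i+1)\le g$, so the block has a level step at its own height $0$, which is not allowed. Hence the junctions are exactly the exposed steps, and uniqueness follows.

For existence, cut $w$ at its exposed steps and consider a piece occupying the positions $s,\ldots,e$. We have $H(j)\ge H(s)$ for all $j\ge s$. So the piece is ballot, and it has no level step at height $H(s)$, since such a step would be exposed. Suppose that $H(e)>H(s)$. As $e$ is the last position or step $e$ is exposed, we have $H(j)>H(s)$ for all $j\ge e$. The last position $i$ with $H(i)=H(s)$ then satisfies $s\le i<e$, and step $i$ is exposed, a contradiction. Thus the piece is a block.

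(b) Let $n=|c|$. Repeat $c$ to form a two-way infinite word, and choose $H:\mathbb Z\to\mathbb Z$ whose increments are the values of $q$ on the steps. Then $H(i+n)=H(i)+h(c)$, so the set of exposed steps has period $n$. By the argument in (a), the junctions of a rising cutting are exactly the exposed steps, and the exposed steps form a rising cutting whenever there are any.

If step $i$ is an exposed ascent, then $H(i+n)\ge H(i+1)>H(i)$, so $h(c)>0$. Conversely, if $h(c)>0$ then $H$ takes the value $H(0)$ for a last time, and the next step is an exposed ascent. If a level step is exposed, then the representative of $c$ starting just after it is ballot. Conversely, if that representative is ballot then $h(c)\ge0$, so $H$ never again drops below its value at this step, and the step is exposed. Thus there is an exposed level step if and only if $c$ is anchored. This proves (b).

(c) The heights of the prefixes of $u^r$ for $q^*$ are the heights of the prefixes of $u$ for $q$, listed backwards and decreased by $h(u)$. This gives the first claim. Reversal therefore matches the falling cuttings of $c$ for $q$ with those rising cuttings of $c^r$ for $q^*$ whose junctions are all ascents, and we apply (b).

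(d) Each block has as many ascents as descents. In the rising case $M(c)=\des'(c)$ and no junction is a descent. In the falling case $M(c)=\asc'(c)$ and no junction is an ascent.
\end{proof}

For the rest of this section we fix a tournament $T$. Let $\U$ be a set of blocks, each considered up to reversal, such that no letter occurs twice in $\U$. By Lemma~\ref{L-Blocks}(c), both orientations of a member of $\U$ are blocks. A word with one letter has only one orientation.

A \emph{chain} is a possibly empty sequence of distinct members of $\U$, each with a chosen orientation, in which all junctions are ascents. A \emph{ring} is a non-empty cyclic sequence of distinct oriented members of $\U$ in which either no junction is a descent or all junctions are descents. A level junction occurs only in a ring consisting of a single letter. A ring is \emph{odd} or \emph{even} according to its number of blocks.

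\begin{prop}\label{P-Stacks}
Fix a member of $\U$, called the base. There is an explicit bijection between the chains using all of $\U$ and the pairs $(C,R)$, where $C$ is an odd ring containing the base and $R$ is a chain using all of the remaining members of $\U$.
\end{prop}
\begin{proof}
A \emph{state} is a quadruple $(v,P,Q,R)$ with the following properties: $v$ is an orientation of the base; $P,Q,R$ are chains which together use every other member of $\U$ exactly once; and both $vP$ and $v^rQ$ are chains. Let $x$ be the last letter of $vP$, let $y$ be the last letter of $v^rQ$, and let $z$ be the last letter of $R$ when $R\ne\emptyset$. Note that $x=y$ only if $P=Q=\emptyset$ and $|v|=1$. We write $\#Q$ for the number of blocks of $Q$.

We regard $P,Q,R$ as three stacks, as in the Tower of Hanoi. To \emph{transfer} from one stack to another is to delete the last block $u$ of the first and append $u^r$ to the second. We define two partial involutions $\alpha$ and $\beta$ on the states, each of which changes the parity of $\#Q$.

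\smallskip
\emph{The move $\alpha$.} If $x\to y$ and $Q\neq\emptyset$, transfer from $Q$ to $P$. If $y\to x$ and $P\ne\emptyset$, transfer from $P$ to $Q$.

Consider the first case, and let $u$ be the last block of $Q$. The word $u^r$ begins with $y$, so the result is a state. Its new $x$ is the first letter of $u$. Its new $y$ is the letter that preceded $u$ in the chain $v^rQ$. Hence $y\to x$ in the new state, and $\alpha$ undoes the transfer. The second case is symmetric.

Call a state \emph{closed} if neither case applies. This means that one of the following holds:
\[x\to y\text{ and }Q=\emptyset,\qquad y\to x\text{ and }P=\emptyset,\qquad x=y.\]
For a closed state, let $C$ be the cyclic sequence $Q^rvP$, where $Q^r$ reverses both the order and the orientations of the blocks of $Q$. Its closing junction is $(x,y)$. In the three cases $C$ is, respectively, a ring joined by ascents, a ring joined by descents, and a single letter. Conversely, a ring containing the base determines $v$, $P$, and $Q$: we read it starting at the base in the first case, and ending at the base in the second. So the closed states correspond bijectively to the pairs $(C,R)$, where $C$ is a ring of either parity containing the base and $R$ is a chain on the remaining blocks.

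If a state is closed and $C$ is even, we let
\[\alpha(v,P,Q,R)=(v^r,Q,P,R).\]
This exchanges $x$ with $y$ and $P$ with $Q$, so the result is again closed with an even ring, and applying $\alpha$ twice restores the state. The parity of $\#Q$ changes because $\#P+\#Q$ is odd. If a state is closed and $C$ is odd, we leave $\alpha$ undefined. In that case $\#Q$ is even, since $\#P+\#Q$ is even and one of $P,Q$ is empty.

\smallskip
\emph{The move $\beta$.} If $R\ne\emptyset$ and $y\to z$, transfer from $R$ to $Q$. Otherwise $R=\emptyset$ or $z\to y$, and we transfer from $Q$ to $R$ provided that $Q\ne\emptyset$.

In both cases the result is a state. After a block $u$ has left $R$, the new $y$ is the first letter of $u$, and either $R$ is empty or $z\to y$. After a block $u$ has left $Q$, the new $z$ is the first letter of $u$, and $y\to z$. So in both cases $\beta$ undoes the transfer.

The move $\beta$ is undefined exactly when $Q=\emptyset$ and $RvP$ is a chain. Every chain using all of $\U$ can be written as $RvP$ in exactly one way. So these chains correspond bijectively to the states where $\beta$ is undefined, and all such states have $\#Q=0$.

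\smallskip
\emph{The bijection.} We now use the involution principle of Garsia and Milne \cite{GM}. Join each state to its images under $\alpha$ and $\beta$. This gives a finite graph which is a union of two matchings. Hence the component of a state where $\beta$ is undefined is a path, possibly of length $0$, which we traverse by applying $\alpha,\beta,\alpha,\ldots$ for as long as possible.

Every state at which one of the moves is undefined has $\#Q$ even, and every move changes the parity of $\#Q$. So the path has an even number of edges, and the move that fails at its far end is $\alpha$. In the same way, applying $\beta,\alpha,\beta,\ldots$ to a state where $\alpha$ is undefined leads to a state where $\beta$ is undefined. These two procedures traverse the same paths in opposite directions, so they are mutually inverse.
\end{proof}

For example, in the usual order $3412$ is the chain with blocks $341$ and $2$. Taking the first as the base gives
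\[(341,(2),\emptyset,\emptyset)\xrightarrow{\ \alpha\ }(143,\emptyset,(2),\emptyset)\xrightarrow{\ \beta\ }(143,\emptyset,\emptyset,(2)),\]
so we obtain the ring $(1,4,3)$ and the chain $2$.

\begin{proof}[Proof of Theorem~\ref{T-Main}]
Let $\U$ be a set of blocks, up to reversal, in which each element of $[n]$ occurs exactly once. By Lemma~\ref{L-Blocks}(a), the elements of $B_T$ with block set $\U$ are the chains using all of $\U$.

A fixed point is anchored and has height $0$. An odd cycle of length at least $3$ has no level step and has non-zero height. By Lemma~\ref{L-Blocks}(b) and (c), every odd cycle is therefore a ring in exactly one way. Blocks without level steps have odd length, so a ring is odd exactly when it has an odd number of letters. Thus the elements of $P(n)$ with block set $\U$ are the ways of arranging $\U$ into disjoint odd rings.

Given $\pi\in B_T$, apply Proposition~\ref{P-Stacks} with the block containing the largest letter as the base. Record the ring $C$ as a cycle, and repeat with the chain $R$ until no letters remain. Let $\Phi_T(\pi)$ be the product of the recorded cycles. By induction on $|\U|$, this is a bijection from the chains using all of $\U$ to the arrangements of $\U$ into odd rings. Letting $\U$ vary gives a bijection $B_T\to P(n)$ which preserves blocks up to reversal.

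A block $u$ with distinct letters has $(|u|-1)/2$ descents in either orientation. Hence $\des(\pi)=M(\Phi_T(\pi))$ by Lemma~\ref{L-Blocks}(a) and (d).

It remains to consider peaks. A block with more than one letter begins with an ascent and ends with a descent. So if all junctions are ascents, then no junction is followed by a descent. If all junctions are descents, then no junction is preceded by an ascent. In either case both steps at a peak lie inside one block. Reversing a block changes neither its peaks nor their unordered pairs of neighbors, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-Main}]
The first claim is $|B_T|=|P(n)|$. For the second, an element of $P(n)$ is specified by a set $\mathcal C$ of disjoint odd cycles of $K_n$ together with one of $2^{|\mathcal C|}$ orientations, and $M$ does not depend on the orientation.
\end{proof}

Since the identity is the only element of $P(n)$ equal to its own inverse, the map $\pi\mapsto\Phi_T^{-1}(\Phi_T(\pi)^{-1})$ restricts to an involution on the Hamiltonian paths of $T$ with exactly one fixed point. This proves R\'edei's theorem bijectively.

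The tournament hypothesis cannot be dropped. If both steps between two letters are ascents, or both are descents, then there are $2$ or $0$ ballot permutations of these letters, whereas $p(2)=1$. We also note that, unlike the bijection of \cite{LWZ}, ours uses the involution principle, and we do not know whether a bijection as in Theorem~\ref{T-Main} can be computed in polynomial time.

\section{Formulas for ballot words}\label{S-Words}
Theorems~\ref{T-Multi}, \ref{T-Weak}, and \ref{T-Peak} all follow from one identity, valid for every step function. Call a necklace rising or falling if it has a cutting of that kind, and let $\wt(c)=t^{M(c)}x^c$.

We use two standard facts about square matrices. If $Y$ is invertible and $\mathbf u,\mathbf v$ are column vectors, then $\det(Y+\mathbf u\mathbf v^{\top})=\det(Y)(1+\mathbf v^\top Y^{-1}\mathbf u)$. If the entries of $Y$ are power series without constant term, then $-\log\det(I-Y)=\sum_{k\ge1}\tr(Y^k)/k$. Counting walks in a digraph by a quotient of two determinants is a known technique; see \cite{IO} and the references there. We apply it with blocks in place of vertices.

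\begin{prop}\label{P-Log}
For any step function on $V$, let $F=\sum_w t^{\des(w)}x^w$, summed over all ballot words. Then
\begin{equation}\label{E-Log}
\log F=\sum_{w:\ \bar w\text{ rising}}\frac{\wt(\bar w)}{|w|}+\sum_{w:\ \bar w\text{ falling}}(-1)^{h(\bar w)-1}\frac{\wt(\bar w)}{|w|},
\end{equation}
where the sums are over non-empty words. Consequently
\begin{equation}\label{E-Prod}
F=\prod_{c\text{ rising}}\frac1{1-\wt(c)}\prod_{c\text{ falling}}\big(1-(-1)^{h(c)}\wt(c)\big),
\end{equation}
where the products are over primitive necklaces.
\end{prop}
\begin{proof}
Let $E$ be the $V\times V$ matrix whose $(a,b)$ entry is the sum of $t^{\des(u)}x^u$ over all blocks $u$ that begin with $a$ and end with $b$. Let $A_{ab}=1$ if $q(a,b)\ge0$, and $A_{ab}=0$ otherwise. With $\one$ the all-ones column vector, $A'=\one\one^\top-A$ is the indicator matrix of the descents. By Lemma~\ref{L-Blocks}(a),
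\[F=1+\one^\top(I-EA)^{-1}E\one=\frac{\det(I-EA+E\one\one^\top)}{\det(I-EA)}=\frac{\det(I+EA')}{\det(I-EA)}.\]
Taking logarithms gives
\begin{equation}\label{E-Trace}
\log F=\sum_{k\ge1}\frac{\tr((EA)^k)}{k}+\sum_{k\ge1}(-1)^{k-1}\frac{\tr((EA')^k)}{k}.
\end{equation}

Let $W_{n,k}$ be the set of words of length $n$ whose necklace has a rising cutting with $k$ blocks. Let $W'_{n,k}$ consist of those whose closing step is a junction. By Lemma~\ref{L-Blocks}(b) and (d), $\tr((EA)^k)$ is the sum of $\wt(\bar w)$ over $w\in\bigcup_n W'_{n,k}$. Exactly $k$ of the $n$ rotations of a word in $W_{n,k}$, counted with multiplicity, lie in $W'_{n,k}$. Rotation preserves weights, so
\[\frac1k\sum_{w\in W'_{n,k}}\wt(\bar w)=\frac1n\sum_{w\in W_{n,k}}\wt(\bar w).\]
Thus the first sum in \eqref{E-Trace} equals the first sum in \eqref{E-Log}. The second sums agree by the same argument, using Lemma~\ref{L-Blocks}(c) and the fact that a falling cutting with $k$ blocks has height $-k$.

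For \eqref{E-Prod}, each necklace is uniquely a power $c^j$ of a primitive necklace $c$, and it then has $|c|$ representatives, weight $\wt(c)^j$, and height $jh(c)$. The proof of Lemma~\ref{L-Blocks} shows that being rising or falling depends only on the associated two-way infinite word. So $c^j$ is rising, or falling, exactly when $c$ is. The powers of $c$ therefore contribute to \eqref{E-Log} the amount
\[\sum_{j\ge1}\frac{\wt(c)^j}{j}=-\log(1-\wt(c))\quad\text{or}\quad\sum_{j\ge1}(-1)^{jh(c)-1}\frac{\wt(c)^j}{j}=\log\big(1-(-1)^{h(c)}\wt(c)\big),\]
respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Multi}]
Let $\mathcal A$ be the set of primitive anchored necklaces, and let $\mathcal N$ be the set of primitive necklaces of positive height that are not anchored. By Lemma~\ref{L-Blocks}(b) and (c), and because $q_T^*=q_T$, the primitive rising necklaces are the members of $\mathcal A\cup\mathcal N$, and the primitive falling necklaces are the reversals of the members of $\mathcal N$.

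For $q_T$, reversal exchanges ascents with descents, so it preserves $\wt$ and negates $h$. In \eqref{E-Prod}, the factor of each $c\in\mathcal N$ of even height therefore cancels against the factor of $c^r$. What remains is
\[F=\prod_{c\in\mathcal A}\frac1{1-\wt(c)}\prod_{c\in\mathcal N,\ h(c)\text{ odd}}\frac{1+\wt(c^r)}{1-\wt(c)}.\]
Anchored necklaces have non-negative height. Hence the necklaces in the denominators are precisely the primitive admissible necklaces of non-negative height, and those in the numerator are precisely the primitive admissible necklaces of negative height. Comparing coefficients gives the result.
\end{proof}

To make \eqref{E-Log} explicit for the weak order, we need to count words by cyclic descents.

\begin{lem}\label{L-Gamma}
Suppose that $\m$ has at least two non-zero entries, and let $n=|\m|$. For the weak order and $d\ge1$, there are $n\gamma(\m,d)$ arrangements $w$ of $\{1^{m_1},\ldots,r^{m_r}\}$ with $\des'(\bar w)=d$.
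\end{lem}
\begin{proof}
Let $X=\mathrm{diag}(x_1,\ldots,x_r)$. Let $U_{ab}=1$ if $a\le b$, and $U_{ab}=0$ otherwise. Put $Y=(1-t)XU+tX\one\one^\top$. Then $Y_{ab}$ is $x_a$ if $a\le b$ and $tx_a$ otherwise, so
\[\sum_{w\neq\emptyset} \frac{t^{\des'(\bar w)}x^w}{|w|}=\sum_{k\geq 1}\frac{\tr (Y^k)}{k}=-\log\det(I-Y).\]
Set $G=\prod_i(1-(1-t)x_i)^{-1}$. Since $U$ is triangular, $\det(I-(1-t)XU)=1/G$. Also, $\one^\top(I-(1-t)XU)^{-1}X\one$ is the sum of $(1-t)^{|w|-1}x^w$ over the non-empty weakly increasing words, which is $(G-1)/(1-t)$. Therefore
\[\det(I-Y)=\frac{1-tG}{(1-t)G},\qquad -\log\det(I-Y)=\log G+\log(1-t)+\sum_{j\ge1}\frac{t^jG^j}{j}.\]
No monomial of $\log G+\log(1-t)$ involves two different $x_i$. So the coefficient of $x_1^{m_1}\cdots x_r^{m_r}$ is
\[(1-t)^n\sum_{j\ge1}\frac{t^j}{j}\prod_{i=1}^r\binom{m_i+j-1}{m_i},\]
and the coefficient of $t^d$ in this expression is $\gamma(\m,d)$.
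\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Weak}]
The weak order has no level steps, so a necklace is rising if and only if $h>0$ and falling if and only if $h<0$. Constant words are rising with $M=0$, and they contribute $-\sum_i\log(1-x_i)$ to \eqref{E-Log}.

Any other word of length $n$ has between $1$ and $n-1$ cyclic descents, and its necklace has height congruent to $n$ modulo $2$. For $1\le e<n/2$, this necklace is rising with $M=e$ when it has $e$ descents, and it is falling with $M=e$ when it has $n-e$ descents. Substituting Lemma~\ref{L-Gamma} into \eqref{E-Log} and exponentiating gives the stated series.
\end{proof}

\section{Proof of Theorem~\ref{T-Peak}}
In this section the alphabet is the set of positive integers. Proposition~\ref{P-Log} still applies, since each monomial involves only finitely many letters. Let $L_{n,S}$, for $S\subseteq[n-1]$, be the fundamental quasisymmetric functions. Let $\ps_k$ be the power sum symmetric functions, and let $\omega$ be the involution with $\omega(\ps_k)=(-1)^{k-1}\ps_k$. We write $\Des(w)=\{i:w_i>w_{i+1}\}$. We need the following three published results.

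\begin{enumerate}
\item[(i)] (Gessel \cite{Gessel}; see also \cite[Chapter 7]{EC2}.) The sum $r_{n,S}$ of $x^w$ over all words of length $n$ with $\Des(w)=S$ is a ribbon Schur function, and
\[r_{n,S}=\sum_{\pi\in S_n,\ \Des(\pi)=S}L_{n,\Des(\pi^{-1})},\qquad \omega(r_{n,S})=r_{n,[n-1]\setminus S}.\]
Summing over $S$ gives $\ps_1^n=\sum_{\pi\in S_n}L_{n,\Des(\pi)}$.

\item[(ii)] (Gessel and Reutenauer \cite{GR}.) The sum of $L_{n,\Des(\sigma)}$ over the permutations of cycle type $\lambda$ is the generating function for multisets of primitive necklaces whose lengths are the parts of $\lambda$. Hence
\[O:=\sum_{n\ge0}\sum_{\sigma\in P(n)}L_{n,\Des(\sigma)}=\prod_{c\text{ primitive},\ |c|\text{ odd}}\frac1{1-x^c}.\]

\item[(iii)] (Stembridge \cite[Sections 2 and 3]{Stembridge}.) There are linearly independent quasisymmetric functions $K_{n,S}$, indexed by the peak sets $S$ that occur in $S_n$, and a graded algebra endomorphism $\theta$ of the quasisymmetric functions with $\theta(L_{n,\Des(\pi)})=K_{n,\Pk(\pi)}$ for all $\pi\in S_n$. It satisfies $\theta(\ps_k)=2\ps_k$ for odd $k$ and $\theta(\ps_k)=0$ for even $k$.
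\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T-Peak}]
Let $Z=\sum_{n\text{ odd}}\ps_1^n/n$, which is the sum of $x^w/|w|$ over all words of odd length. Let $B$ be the series $F$ of Proposition~\ref{P-Log} at $t=1$ for the weak order $q$. We will show that $\theta(\log B)=\theta(Z)=\theta(\log O)$.

Whether a word is ballot for $q$ depends only on its length and its descent set. So $B$ is a sum of ribbon Schur functions, and (i) gives
\[B=\sum_{n\ge0}\ \sum_{\pi\in S_n\text{ ballot}}L_{n,\Des(\pi^{-1})}.\]
Passing from $q$ to $-q$ complements the set of positions of the descents. So by (i) the corresponding series for $-q$ is $\omega(B)$.

Now add the identities \eqref{E-Log} for $q$ and for $-q$. A word $w$ with $h(\bar w)\neq0$ is rising for one of these step functions and falling for the other. Since $h(\bar w)\equiv|w|\pmod 2$, it contributes $(1+(-1)^{|w|-1})x^w/|w|$. A word with $h(\bar w)=0$ has even length and contributes nothing. Therefore
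\[\log B+\omega(\log B)=2Z.\]
By (iii) we have $\theta\omega=\theta$ on symmetric functions, and so $\theta(\log B)=\theta(Z)$.

Next, (ii) gives $\log O=\sum_{j\ge1}\frac1j\sum_c (x^c)^j$, where $c$ runs over the primitive necklaces of odd length. The terms with $j$ odd add up to $Z$, because every word of odd length is uniquely an odd power of a primitive word of odd length. For even $j$, the inner sum is obtained from a symmetric function without constant term by replacing each $x_i$ with $x_i^j$. Each of its homogeneous parts is thus a polynomial in $\ps_j,\ps_{2j},\ldots$ without constant term, and is killed by $\theta$. Hence $\theta(\log O)=\theta(Z)$.

By the exponential formula, $e^Z=\sum_n p(n)\ps_1^n/n!$. We take the parts of degree $n$ in $\theta(B)=\theta(O)=\theta(e^Z)$ and find
\[\sum_{\pi\in S_n\text{ ballot}}K_{n,\Pk(\pi^{-1})}=\sum_{\sigma\in P(n)}K_{n,\Pk(\sigma)}=\frac{p(n)}{n!}\sum_{\pi\in S_n}K_{n,\Pk(\pi)}.\]
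The theorem follows from the linear independence of the $K_{n,S}$.
\end{proof}

\section*{Appendix: Small Cases}
The first table illustrates Theorem~\ref{T-Main} for the regular tournament on $\mathbb Z/5\mathbb Z$, with arcs $i\to i+1$ and $i\to i+2$. By symmetry, $b_T(d)$ is five times the number of ballot permutations beginning with $0$. The last three columns count the elements of $P(5)$ with $M=d$ by type.

\begin{center}
\begin{tabular}{|c||l|c||c|c|c|}\hline
$d$ & ballot, beginning with $0$ & $b_T(d)$ & identity & $3$-cycles & $5$-cycles\\ \hline\hline
$0$ & $01234,\ 02341,\ 02413$ & $15$ & $1$ & $10$ & $4$\\ \hline
$1$ & $01243,\ 01324,\ 01342,\ 02134$ & $20$ & $0$ & $10$ & $10$\\ \hline
$2$ & $02314,\ 02431$ & $10$ & $0$ & $0$ & $10$\\ \hline
\end{tabular}
\end{center}

The second table illustrates Theorem~\ref{T-Multi} for the usual order. In each row the first entry of each list has $d=0$ and the others have $d=1$.

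\begin{center}
\begin{tabular}{|c||l|l|}\hline
$\mathcal M$ & ballot arrangements & multisets of necklaces\\ \hline\hline
$1122$ & $1122,\ 1212,\ 1221$ & $(1)(1)(2)(2),\ (112)(2),\ (1122)$\\ \hline
$1223$ & $1223,\ 1322,\ 2231,\ 1232,\ 2312$ & $(1)(2)(2)(3),\ (123)(2),\ (132)(2),\ (223)(1),\ (1223)$\\ \hline
$1233$ & $1233,\ 1332,\ 2331,\ 1323,\ 2313$ & $(1)(2)(3)(3),\ (123)(3),\ (132)(3),\ (1233),\ (1332)$\\ \hline
\end{tabular}
\end{center}

For Theorem~\ref{T-Peak} with $n=4$, each of the peak sets $\emptyset$, $\{2\}$, and $\{3\}$ occurs for $3$ inverses of ballot permutations, for $3$ elements of $P(4)$, and for $8$ elements of $S_4$.

\end{document}
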